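\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sma}{\wedge}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\tx}{\mathbin{\widetilde{\times}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Si}{\Sigma^{\infty}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Stable splittings of equivariant loop spaces for compact Lie groups}
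\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snaith's theorem decomposes the suspension spectrum of $\Omega^n\Sigma^nX$, for connected $X$, as a wedge indexed by finite sets. The same holds for $\Omega^V\Sigma^VX$ when $V$ is a representation of a finite group. We determine what becomes of this theorem for a compact Lie group $G$. Finite sets must be replaced by closed manifolds, and the behavior of the resulting filtration in the genuine stable category is governed by the rank of $G$. The filtration splits for all $V$ and $X$ if and only if $G$ is finite. Its attaching maps are phantom for all $V$ and $X$, so that it degenerates in every equivariant homology theory, if and only if $G$ has rank at most two. The obstruction in higher rank comes from a family of tori with monodromy of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

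The theory of iterated loop spaces rests on three results: the approximation theorem, the recognition principle \cite{may}, and the stable splitting of Snaith \cite{snaith}. The last is the one used for calculation. It asserts that for connected $X$
\[
\Si\Omega^n\Sigma^nX\simeq\bigvee_{k\geq1}\Si\Conf_k(\R^n)_+\sma_{\Sigma_k}X^{\sma k},
\]
where $\Conf_k$ denotes ordered configurations of $k$ points. Any homology theory of the loop space can therefore be computed one summand at a time. All three results have been extended to representations $V$ of a finite group; see \cite{hauschild,rs} for approximation, \cite{gm,juran} for recognition, and \cite[VII.5]{lms} for the splitting.

For a compact Lie group $G$, Segal observed that the configuration space $C(V;X)$ is too small to approximate $\Omega^V\Sigma^VX$, already for $G=S^1$ \cite{segal}. Blumberg, who gives an account of this example in \cite[Appendix B]{blumberg}, showed that what makes an equivariant homology theory genuine is Atiyah duality for all orbits, including those of positive dimension. Such orbits cannot be seen by finite configurations. Caruso and Waner approximated the fixed points of $\Omega^V\Sigma^VX$ by configurations of orbits \cite{cw}, and Shimakawa approximated the $G$--space itself by configurations of smooth submanifolds \cite{shimakawa}, in both cases for large $V$. The splitting has been studied for compact Lie groups by Carlsson and Cohen \cite{cc}, B\"odigheimer and Madsen \cite{bm}, and Manthorpe and Tillmann \cite{mt}. These authors split spaces of finite configurations equivariantly. This splits the homotopy orbits of the loop space, but it says nothing about its fixed points under infinite subgroups.

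In this paper we settle what remains of Snaith's theorem in the genuine stable category. We first describe the candidate summands. Let $X$ be a finite based $G$--CW--complex all of whose fixed-point spaces are connected. For a manifold $M$, let $\Gamma(M)$ be the space of compactly supported sections of the bundle with fibers $S^{T_mM}\sma X$. Thus $\Gamma(V)\simeq\Omega^V\Sigma^VX$. If $N$ is a closed manifold with $n_i$ components of dimension $i$, its \emph{size} is the ordinal
\[
|N|=\omega^dn_d+\dots+\omega n_1+n_0 .
\]
Let $\tE(N)$ be the unreduced suspension of the space of continuous real functions on $N$ which are not locally constant. Over the $G$--space of closed submanifolds $N\subset V$ of size $\alpha$ there is a bundle of based spaces with fibers
\[
\tE(N)\sma\bigwedge_{C\in\pi_0N}\Gamma(C).
\]
Let $D_\alpha$ be its total space with the base section collapsed. For finite $\alpha=k$ this is $\Conf_k(V)_+\sma_{\Sigma_k}X^{\sma k}$. In general, $D_\alpha^H$ sees only those $N$ which are finite unions of $H$--orbits.

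Up to $G$--equivalence, $\Omega^V\Sigma^VX$ has a filtration by $G$--spaces $F_\alpha$ with $F_\alpha/F_{<\alpha}\simeq D_\alpha$ and $F_{<\omega}\simeq C(V;X)$. This is a version of the approximations just cited, and we construct it in Section~\ref{s:filt}. Our subject is the \emph{attaching maps}
\[
\Si D_\alpha\longrightarrow\Sigma\Si F_{<\alpha}
\]
of genuine $G$--spectra. The filtration \emph{splits} if they are all null. Recall that a map is \emph{phantom} if it vanishes on every finite $G$--spectrum mapping to its source. Equivalently, it induces zero in every genuine equivariant homology theory.

\begin{thm}\label{t:main}
Let $G$ be a compact Lie group and $V$ a finite-dimensional representation or a complete universe.
\begin{enumerate}
\item If the identity component of $G$ acts trivially on $V$, the filtration splits. If it acts nontrivially and $X=S^n$ with $n\geq2$, then $C(V;X)\to\Omega^V\Sigma^VX$ has no stable retraction, so the filtration does not split.
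\item If $G$ has rank at most two, every attaching map is phantom.
\item If $G$ has rank at least three, there is an $X$ such that, for all sufficiently large $V$, the attaching map of $D_{\omega^2}$ is not phantom.
\end{enumerate}
\end{thm}

The first assertion of (1) is essentially the classical theorem. For every $G$, the attaching maps with $\alpha<\omega^2$ are phantom, so the failure in (3) occurs at the first possible place. Parts (2) and (3) identify the groups for which the computational content of Snaith's theorem survives.

\begin{cor}\label{c:homology}
The following are equivalent.
\begin{enumerate}
\item $G$ has rank at most two.
\item For all $V$, $X$ and genuine $G$--spectra $E$, the groups $\widetilde E^G_*(F_\alpha)$ inject into $\widetilde E^G_*(\Omega^V\Sigma^VX)$, and so filter it exhaustively with quotients $\widetilde E^G_*(D_\alpha)$.
\end{enumerate}
\end{cor}

For instance, in Segal's example $G=S^1$ and $V=\C\oplus\R$, we obtain for every $E$ a short exact sequence
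\[
0\to\bigoplus_{k\geq1}\widetilde E^G_*(D_k)\to\widetilde E^G_*(\Omega^V\Sigma^VX)\to(\widetilde{\Phi^GE})_*\bigl((\Omega\Sigma X^G)_+\sma\Omega^2\Sigma^3X\bigr)\to0 .
\]
The failure in (1) is not caused by our choice of filtration. For finite-dimensional $V$ the Snaith summands are finite spectra, and no decomposition with that property exists.

\begin{thm}\label{t:nowedge}
Let $V$ be a faithful finite-dimensional representation of an infinite compact Lie group $G$. Let $n\geq2$, with $n+\dim V$ odd. Then $\Si\Omega^V\Sigma^VS^n$ is not a wedge of $G$--spectra whose underlying spectra are finite.
\end{thm}

We should explain why the rank enters, particularly since all geometric fixed points of the attaching maps vanish for every $G$. A circle orbit restricts to an orbit of $p$ points under the subgroup $C_p$. It is therefore attached to infinitely many of the classical summands at once, and this prevents a splitting. On the other hand, an Euler class acts invertibly on the quotient indexed by the circle, and by zero on any one classical summand. This makes the attaching map phantom. In the same way, a torus is attached to circles of infinitely many slopes. The argument goes through if the slopes can be sorted into finite packets, consistently over the space of all homogeneous tori. In rank two an invariant inner product on the Lie algebra does the sorting. In rank three there are loops of homogeneous tori with unipotent monodromy, and we turn such a loop into a counterexample.

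Section~\ref{s:filt} defines the filtration and states its basic properties, whose proofs are deferred to the appendix. Section~\ref{s:phantom} proves the positive assertions of Theorem~\ref{t:main}. Section~\ref{s:circle} proves the rest of part (1) and Theorem~\ref{t:nowedge}, and Section~\ref{s:three} proves part (3).

\section{Basic definitions and the filtration by submanifolds}\label{s:filt}

\subsection{Conventions}

Subgroups are closed, and $H^0$ is the identity component of $H$. Manifolds are smooth and without boundary, and their components may have different dimensions. A $G$--manifold is assumed to have finitely many orbit types. A closed submanifold is compact and may be empty. Note that a proper closed submanifold of $N$ has smaller size than $N$. An equivalence of $G$--spaces is a weak equivalence on all fixed-point spaces. Quotients and colimits of filtrations are understood homotopically.

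For a $G$--manifold $M$, let $\sM=\coprod_\alpha\sM_\alpha$ be the space of closed submanifolds of $M$ with the $C^\infty$ topology, decomposed by size. A space $Y(N)$ depending naturally on the pair $(M,N)$ defines a bundle $\sM\tx Y\to\sM$. By equivariant isotopy extension, its $H$--fixed points form a fiber bundle over $\sM^H$ with fibers $Y(N)^H$.

We call a closed $H$--manifold $N$ \emph{$H$--finite} if $N/H$ is finite, that is, if $H^0$ is transitive on each component. In that case every invariant function is locally constant, and $\tE(N)^H=S^0$. Otherwise the invariant functions form an infinite-dimensional Banach space, and $\tE(N)^H$ is contractible.

\subsection{Adapted sections}

Where a section $s\in\Gamma(M)$ is not at the basepoint, we write it as $\xi\sma x$, with $\xi$ a vector field and $x$ a label in $X$.

\begin{defn}
A \emph{defining function} for $N\in\sM$ is a smooth function $\varphi\colon M\to[0,\infty)$ with zero set $N$ and with Hessian positive definite normal to $N$. A section $s=\xi\sma x$ is \emph{adapted} to $\varphi$ if $d\varphi(\xi)>0$ at every point of $M-N$ where $s$ is not at the basepoint.
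\end{defn}

If $s$ is adapted, the zeros of $\xi$ lie in $N$. Moreover $\xi$ is tangent to $N$: if $\xi(m)$ had a normal component, then $d\varphi(\xi)$ would be negative at $m-t\xi(m)$ for small $t>0$. So $s$ restricts to an element of $\Gamma(N)$.

For $N_0\subseteq\dots\subseteq N_l$ in $\sM$, let $\Gamma(N_0,\dots,N_l;M)$ be the space of tuples $(\varphi_0,\dots,\varphi_l,s)$, where $\varphi_i$ is a defining function for $N_i$ and $s$ is adapted to every $\varphi_i$.

\begin{lem}\label{l:adapted}
If the $N_i$ are $H$--invariant, restriction $\Gamma(N_0,\dots,N_l;M)\to\Gamma(N_0)$ is an $H$--equivalence.
\end{lem}

\begin{defn}
Let $F(M)$ be the realization of the semisimplicial $G$--space whose $l$--simplices are chains $N_0\subsetneq\dots\subsetneq N_l$ together with a point of $\Gamma(N_0,\dots,N_l;M)$. The $i$th face forgets $N_i$ and $\varphi_i$. Let $F_\alpha(M)$ and $F_{<\alpha}(M)$ be given by the chains with $|N_l|\leq\alpha$ and $|N_l|<\alpha$ respectively. For closed $N$, put $\partial F(N)=F_{<|N|}(N)$.
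\end{defn}

The space $F_0(M)$ is contractible and supplies a basepoint. Remembering only $s$ gives a map $F(M)\to\Gamma(M)$.

\begin{prop}\label{p:pushout}
Up to natural equivalence, $N\in\sM$ determines a filtered map $F(N)\to F(M)$, and there are homotopy pushout squares
\[
\begin{CD}
\sM_\alpha\tx\partial F @>>> \sM_\alpha\tx\Gamma\\
@VVV @VVV\\
F_{<\alpha}(M) @>>> F_\alpha(M).
\end{CD}
\]
These are natural for diffeomorphisms, so they can be formed fiberwise for bundles of manifolds.
\end{prop}

Let $C_H(M)$ be the space of finite sets of $H$--orbits $O\subset M$, each labelled by a point of $\Gamma(O)^H$, where an orbit labelled by the basepoint is deleted. For $O\cong H/K$ the space of labels is $S^{\mathfrak w}\sma X^K$, with $\mathfrak w$ the Lie algebra of the Weyl group of $K$. There is a scanning map $\sigma\colon C_H(M)\to\Gamma(M)^H$, which extends each label to a small tube by adding an outward radial field.

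\begin{prop}\label{p:fixed}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item $F(M)\to\Gamma(M)$ is a $G$--equivalence. Its restriction to $F_{<\omega}(M)$ is equivalent to the usual map $C(M;X)\to\Gamma(M)$.
\item There is an equivalence $F(M)^H\simeq C_H(M)$, compatible with the filtrations by size, under which the map to $\Gamma(M)^H$ is $\sigma$.
\item If a closed $H$--manifold $N$ is not $H$--finite, then $\partial F(N)^H\to\Gamma(N)^H$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{rem}
Replacing $\varphi(v)$ by $\varphi(v)+|w|^2$ and $\xi(v)$ by $\xi(v)+w/(1-|w|)$, for $|w|<1$, defines a map $F(V)\to F(V\oplus W)$ compatible with all of the above. For a universe we define $F_\alpha$, $\sM_\alpha$ and $D_\alpha$ as telescopes along a cofinal sequence of representations.
\end{rem}

\subsection{The filtration quotients}

Let $L(N)$ be the unreduced mapping cone of $\partial F(N)\to\Gamma(N)$, and put $\bG(N)=\bigwedge_{C\in\pi_0N}\Gamma(C)$. Let $\partial^cF(N)\subset\partial F(N)$ be given by the chains of unions of components of $N$, and put $Q(N)=\partial F(N)/\partial^cF(N)$.

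\begin{lem}\label{l:cofiber}
For nonempty $N$ there is a natural cofiber sequence
\[
Q(N)\to\bG(N)\to L(N)
\]
and a natural equivalence $L(N)\simeq\tE(N)\sma\bG(N)$. Hence $F_\alpha(V)/F_{<\alpha}(V)\simeq D_\alpha$.
\end{lem}

\begin{proof}
A union of components $N'$ has the defining function which is $0$ on $N'$ and $1$ elsewhere. The sections adapted to it form the space $\Gamma(N')$. By Lemma~\ref{l:adapted}, allowing only these functions does not change the homotopy type of $\partial^cF(N)$. So the cone of $\partial^cF(N)\to\Gamma(N)$ is the total cofiber of the cube $N'\mapsto\Gamma(N')$, which is $\bG(N)$. This gives the cofiber sequence.

If $N$ is $H$--finite, every invariant submanifold is a union of components, so $Q(N)^H\simeq*$. If it is not, $L(N)^H\simeq*$ by Proposition~\ref{p:fixed}(3). Both maps in $L\to\tE\sma L\leftarrow\tE\sma\bG$ are therefore equivalences.
\end{proof}

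\section{Splitting up to phantom maps}\label{s:phantom}

\subsection{Parametrized spectra}

For a $G$--space $B$, let $\Sp_B$ be the stable $\infty$--category of genuine $G$--spectra over $B$. It is the limit of the categories of genuine $H$--spectra over all orbits $b\colon G/H\to B$; see \cite{ms,cnossen}. We use the following standard facts. Pullback $f^*$ has a right adjoint $f_*$ and a left adjoint $f_!$, and $f_!$ satisfies base change and the projection formula. For a finite covering, $f_!\simeq f_*$. The objects $b_!S^0$ are compact generators, and the functors $\Phi^Hb^*$ detect equivalences. We omit $\Si$ from the notation from now on.

A map in $\Sp_B$ is phantom if $[A,-]$ sends it to zero for all compact $A$. It is a \emph{pure epimorphism} if $[A,-]$ sends it to a surjection for all compact $A$, or equivalently if the map to its cofiber is phantom; compare \cite{cs,krause}. A colimit-preserving functor between compactly generated categories preserves both classes, since every object is a filtered colimit of compact ones. This applies to $f^*$, to $f_!$ and to smash products.

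We begin with the classical ingredient, the stable splitting of a product.

\begin{lem}\label{l:product}
The map $\Gamma_+\to\bG$ has a section in $\Sp_{\sM}$.
\end{lem}

\begin{proof}
Let $q$ be the finite covering of $\sM$ whose fiber over $N$ is the set of unions of components $N'$. The projections $\Gamma(N)_+\to\bG(N')$ give a map $\Gamma_+\to q_*\bG$. Since $q_*\simeq q_!$, its geometric $H$--fixed points at $N$ are the standard equivalence
\[
\Bigl(\prod_{i\in I}Y_i\Bigr)_+\longrightarrow\prod_{J\subseteq I}\ \bigwedge_{i\in J}Y_i
\]
of spectra. Here $I=\pi_0(N)/H$, and $Y_i$ is the space of invariant sections over the corresponding part of $N$. So $\Gamma_+\simeq q_*\bG$, and the sheet $N'=N$ is the required summand.
\end{proof}

By Proposition~\ref{p:pushout} and Lemma~\ref{l:product}, the attaching map of $D_\alpha$ factors through the pushforward to a point of the connecting map $L\to\Sigma Q$ over $\sM_\alpha$. Suppose that $G^0$ acts trivially on $M$. Then $Q\simeq*$ for finite $\alpha$ and $L\simeq*$ for infinite $\alpha$, so the filtration splits. This is the first assertion of Theorem~\ref{t:main}(1). For any $G$, one of $\Phi^HL$ and $\Phi^HQ$ vanishes over each component of $\sM^H$, so the attaching maps vanish on geometric fixed points.

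\subsection{A criterion for phantom maps}

Let $B$ be a $G$--space over $\sM$, and write $N_b$ for the $H$--manifold determined by $b\colon G/H\to B$. For a representation $W$, let $a_W\colon S^0\to S^W$ be the Euler class.

For a closed $H$--manifold $N$, use the Peter--Weyl theorem to choose finite-dimensional subrepresentations
\[
W_1\subset W_2\subset\dots\subset C^0(N)/\{\text{locally constant functions}\}
\]
with dense union. For $K\subset H$, averaging shows that $N$ is $K$--finite if and only if $W_j^K=0$ for all $j$.

\begin{defn}
An object $D\in\Sp_B$ is \emph{Euler nilpotent} if for every $b\colon G/H\to B$ there is an $H$--representation $W$ such that $a_W\sma b^*D$ is null and $W^K=0$ whenever $N_b$ is $K$--finite.
\end{defn}

\begin{lem}\label{l:criterion}
Let $Q\in\Sp_B$ be the colimit of a well-ordered sequence $Q_\beta$, and put $Q_{<\beta}=\colim_{\gamma<\beta}Q_\gamma$. Suppose that each $Q_\beta\to Q_\beta/Q_{<\beta}$ is a pure epimorphism onto a wedge of Euler nilpotent objects. Then for every $Y\in\Sp_B$, every map $\tE\sma Y\to Q$ is phantom.
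\end{lem}

\begin{proof}
Let $D$ be Euler nilpotent, and define
\[
h(E)=\colim_{A\to E}\Hom([A,D],\Q/\Z),
\]
where $A$ runs through compact objects. This is a homological functor on $\Sp_B$ which preserves wedges. With $W$ as in the definition, $\tE(N_b)$ is the colimit of the spheres $S^{j(W\oplus W_j)}$. Each map in this sequence contains a factor $a_W$, and so induces zero on $[-,b^*D]_*$. Thus $h$ vanishes on all suspensions of $b_!\tE(N_b)\simeq\tE\sma b_!S^0$. It follows that $h(\tE\sma Y)=0$.

By hypothesis and transfinite induction, the maps $Q_{<\beta}\to Q_\beta\to Q$ are injective on $[A,-]$ for all compact $A$. Hence so is $Q_\beta/Q_{<\beta}\to Q/Q_{<\beta}$.

Now suppose that $A$ is compact and $A\to\tE\sma Y\to Q$ is essential. Take the least $\beta$ for which it lifts to $Q_\beta$. The resulting map $x\colon A\to Q_\beta/Q_{<\beta}$ is essential, so it has a nonzero component $x_D$ in some Euler nilpotent summand $D$. Choose a character $\chi$ of $[A,D]$ with $\chi(x_D)\neq0$. Since $h(\tE\sma Y)=0$, there is a factorization $A\to A'\to\tE\sma Y$, with $A'$ compact, such that $\chi$ vanishes on the image of $[A',D]$.

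Let $A''$ be the fiber of $A\to A'$. The restriction of $x$ to $A''$ becomes null in $Q/Q_{<\beta}$, so by injectivity it is null. Thus $x$ and $x_D$ extend over $A'$, contrary to the choice of $\chi$.
\end{proof}

\subsection{Submanifolds of bounded height}

Suppose that $H_1(N;\R)$ carries an inner product. The \emph{height} of a closed submanifold $N'\subset N$ is the least integer $h\geq0$ with the following property: for each component $O$ of $N'$, the image of $H_1(O;\R)$ in $H_1(N;\R)$ is spanned by integral classes of length at most $h$. Height is an isotopy invariant. Only finitely many subspaces occur as such images for a given height.

\begin{prop}\label{p:euler}
Let $N$ be a closed $H$--manifold with an invariant inner product on $H_1(N;\R)$. Let $\sR$ be the space of closed submanifolds of $N$ of given size and given height which are not unions of components. Let $D$ be the pushforward to a point of the bundle $L$ over $\sR$. Then $a_W\sma D$ is null for some $W=mW_j$.
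\end{prop}

\begin{proof}
The members of $\sR$ all have the same number $r$ of components. Let $\sR'\subset\sR$ consist of those $N'$ which are $H_{N'}$--finite, where $H_{N'}$ is the stabilizer. For any $K$, the $K$--finite members of $\sR^K$ form an open and closed subspace contained in $\sR'$, and $L^K$ is contractible over the rest. So $D$ is unchanged if we replace $\sR$ by $\sR'$. It suffices to find an $H$--map $\sR'\to W-\{0\}$, since scaling it gives a fiberwise null-homotopy of $a_W$.

\emph{Step 1: there is a $j$ such that every isotropy group of $\sR'$ has a nonzero fixed vector in $W_j$.} Otherwise there are $N'_j\in\sR'$ with stabilizers $K_j$ such that $W_j^{K_j}=0$. Pass to a subsequence along which $K_j$ converges to a subgroup $K$ in the Hausdorff metric. By the theorem of Montgomery and Zippin \cite[II.5.6]{bredon}, after conjugating by elements tending to the identity we may assume that $K_j\subset K$. Then $W_j^K=0$ for all $j$, so $N$ is $K$--finite. By Lemma~\ref{l:limit}, we may also assume that every $K_j$ contains $S=[K^0,K^0]$.

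Passing to a further subsequence, we find a component $C$ of $N$ which meets every $N'_j$ in a nonempty proper subset. Since $K^0$ is transitive on $C$, the space $C/S$ can be identified with a quotient torus $A$ of $K^0$. The images $A_j\subset A$ of the groups $K_j\cap K^0$ converge to $A$.

A component $O$ of $N'_j\cap C$ is an orbit of $K_j^0$, and hence is the preimage of a coset of $A_j^0$. In particular $A_j^0\neq A$. The Lie algebra of $A_j$ is the image of $H_1(O;\R)$ in $H_1(A;\R)$, so the height leaves only finitely many possibilities for $A_j^0$. The group $\pi_0A_j$ permutes these components freely, so its order is at most $r$. A torus has only finitely many subgroups of bounded order. Thus the $A_j$ belong to a finite set of proper subgroups of $A$, and cannot converge to $A$.

\emph{Step 2: the construction of the map.} Give $N$ an invariant metric, and let $\sR''$ be the set $\sR'$ with the Hausdorff metric. The identity $\sR'\to\sR''$ is continuous. For each connected subgroup $J\subset H$, the assignment $(x_1,\dots,x_r)\mapsto Jx_1\cup\dots\cup Jx_r$ is Lipschitz on $N^r$. There are countably many conjugacy classes of such $J$, and every member of $\sR''$ has this form. So $\sR''/H$ has Hausdorff dimension at most $d=r\dim N$, and therefore covering dimension at most $d$ \cite[Chapter VII]{hw}.

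By Step 1 and the Tietze--Gleason theorem, each orbit in $\sR''$ has an invariant neighborhood with an $H$--map to the unit sphere of $W_j$. Refine the resulting cover of $\sR''/H$ to a union of $d+1$ families of disjoint open sets. A partition of unity then gives an $H$--map $\sR''\to(d+1)W_j-\{0\}$.
\end{proof}

To apply this in families, we need inner products which are invariant under monodromy.

\begin{hyp}\label{h:A}
A $G$--manifold $M$ satisfies \emph{hypothesis (A)} if, whenever a connected subgroup $S$ has an orbit $C\subset M$ with first Betti number $b_1(C)\geq2$, it acts on $C$ with finite isotropy.
\end{hyp}

This holds for all $M$ when $G$ has rank at most two. Indeed, $\pi_1S\to\pi_1C$ has finite cokernel, so $b_1(C)$ is at most the dimension of the center of $S$. If $b_1(C)\geq2$, then $S$ and $C$ must both be two-dimensional tori. Hypothesis (A) also holds for every $G$ when $M$ has finite isotropy groups.

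\begin{lem}\label{l:flat}
Suppose that $M$ satisfies hypothesis (A), or that $\alpha<\omega^2$. Then there is a $G$--map $u\colon B\to\sM_\alpha$ such that $u_!u^*L\to L$ is an equivalence and the local system $H_1(N_b;\R)$ on $B$ has a flat $G$--invariant inner product.
\end{lem}

\begin{proof}
Let $\sT$ be the full subcategory of the $\infty$--category of orbits $G/H\to\sM_\alpha$ consisting of those for which the manifold $N$ is $H$--finite. Put $B=\colim_{\sT}G/H$. If $(H,N)$ is in $\sT$, the homotopy fiber of $B^H\to\sM_\alpha^H$ at $N$ is the classifying space of the category of objects of $\sT$ under $(H,N)$. This is contractible. If $(H,N)$ is not in $\sT$, then $L(N)^H\simeq*$. So $u_!u^*L\simeq L$.

The inner products on the fibers of the local system, with the discrete topology, form a covering space of $\sM_\alpha$. To lift $u$ to it, we must choose an inner product for each $(H,N)$ in $\sT$. The choice must be compatible with conjugation, with equivariant isotopy, and with passage to subgroups $H'$ for which $N$ is still $H'$--finite.

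Make the homology groups of different components $C$ orthogonal. If $b_1(C)=1$, give the integral generators length one. If $b_1(C)\geq2$, which cannot happen for $\alpha<\omega^2$, then hypothesis (A) identifies $H_1(C;\R)$ with $H_1(H^0;\R)$, the center of the Lie algebra $\mathfrak h$. Use the restriction of a fixed invariant inner product on $\mathfrak g$. In this case any $H'$ as above has the same identity component as $H$, because both have the dimension of $C$. The choices are therefore compatible.
\end{proof}

\subsection{The induction}

\begin{thm}\label{t:pure}
Suppose that $M$ satisfies hypothesis (A), or that $\alpha<\omega^2$. Then $\Gamma_+\to L$ is a pure epimorphism over $\sM_\alpha$. Consequently the attaching map of $F_\alpha(M)/F_{<\alpha}(M)$ is phantom.
\end{thm}

\begin{proof}
The second statement follows from the first by pushing forward to a point and using Proposition~\ref{p:pushout}. We prove the first by induction on $\alpha$, the case $\alpha=0$ being trivial. By Lemmas~\ref{l:cofiber} and~\ref{l:product}, it suffices to show that $L\to\Sigma Q$ is phantom. This map factors as
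\[
L\simeq u_!u^*L\to\Sigma u_!u^*Q\to\Sigma Q,
\]
so we may work over the space $B$ of Lemma~\ref{l:flat}.

Filter $Q$ fiberwise by size, setting
\[
Q_\beta(N)=F_\beta(N)/\bigl(F_\beta(N)\cap\partial^cF(N)\bigr),\qquad\beta<\alpha .
\]
Let $\sR_\beta$ be the space of pairs $(b,N')$, where $N'\subset N_b$ has size $\beta$ and is not a union of components. It has projections $p\colon\sR_\beta\to B$ and $q\colon\sR_\beta\to\sM_\beta$. Proposition~\ref{p:pushout}, applied fiberwise, gives maps
\[
p_!q^*\Gamma_+\longrightarrow Q_\beta\longrightarrow Q_\beta/Q_{<\beta}\simeq p_!q^*L .
\]
Their composite is induced by $\Gamma_+\to L$ over $\sM_\beta$. By induction it is a pure epimorphism, and therefore so is the second map.

Since the inner product is flat and invariant, height is a locally constant invariant function on $\sR_\beta$. It decomposes $p_!q^*L$ as a wedge. By base change and Proposition~\ref{p:euler}, each summand is Euler nilpotent. Since $L\simeq\tE\sma\bG$, Lemma~\ref{l:criterion} shows that $\Sigma^{-1}L\to Q$ is phantom.
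\end{proof}

Taking $M=V$ proves Theorem~\ref{t:main}(2). The case of a universe follows because a telescope of pure epimorphisms is a pure epimorphism. Taking $M=G$ shows that the same conclusion holds for $\Map(G,\Sigma^{\dim G}X)$, with no restriction on the rank.

\section{The failure of the splitting for infinite groups}\label{s:circle}

Let $T=S^1$ act effectively on $V$, and let $X=S^n$ with trivial action and $n\geq2$. Choose a free orbit $N\subset V$. Then $\Gamma(N)=\Map(N,S^{n+1})$, and the constant maps give a $T$--map
\[
c\colon S^{n+1}\to\Gamma(N)\simeq F(N)\to F(V).
\]
For each prime $p$, the filtration splits after restriction to $C_p$. So there is a stable $C_p$--map $j_p\colon F(V)\to D_p$ extending the quotient map on $F_p(V)$.

\begin{lem}\label{l:hopf}
For every prime $p$, the map $\Phi^{C_p}(j_pc)$ is nonzero in mod $p$ homology.
\end{lem}

\begin{proof}
The space $F(N)^{C_p}$ consists of configurations in the circle $N/C_p$ with labels in $S^n$. Its first nontrivial stage is $F_p(N)^{C_p}\simeq(N/C_p)_+\sma S^n$, and the later quotients are $(2n-1)$--connected. So $H_{n+1}(F(N)^{C_p})$ is generated by the fundamental class of the first stage. The constant maps generate an infinite cyclic summand of this group, since they are split by evaluation. The two classes thus agree up to sign.

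The image of this class in $D_p^{C_p}$ lies in the wedge summand $(V_{\mathrm{free}}/C_p)_+\sma S^n$, where $V_{\mathrm{free}}=V-V^{C_p}$. There it is the suspension of the class of the loop $N/C_p$. That class is nonzero mod $p$, because the covering $V_{\mathrm{free}}\to V_{\mathrm{free}}/C_p$ is nontrivial over the loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
It remains to treat the case in which $G^0$ acts nontrivially. Restrict to a circle subgroup which acts nontrivially, and take geometric fixed points for the kernel of its action. This reduces us to the situation above.

Suppose that $\rho\colon F(V)\to F_{<\omega}(V)$ is a stable $T$--retraction. By compactness, $\rho c$ factors through some $F_k(V)$. Choose a prime $p>k$. The inclusion of $F_{<\omega}(V)$ is a $C_p$--equivalence, and $\rho$ is its inverse. So $c$ factors $C_p$--equivariantly through $F_k(V)$. Then $j_pc$ is null, contrary to Lemma~\ref{l:hopf}.
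\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nowedge}]
Suppose that there is such a decomposition, and restrict to a circle subgroup $T$. The map $c$ factors through a finite subwedge $E$, whose underlying spectrum is finite. Since $n+\dim V$ is odd, $\Omega^V\Sigma^VS^n$ is rationally $K(\Q,n)$. So for large $p$, the groups $H^*(E;\Z_{(p)})$ are free and lie in degrees congruent to $n$ mod $2$. The group $C_p\subset T$ acts trivially on them. Hence the Borel cohomology $H^*_{C_p}(E;\Z_{(p)})$ also lies in these degrees. The reduced Borel cohomology of $S^{n+1}$ has the opposite parity, so $j_pc$ induces zero in Borel cohomology.

However, $D_p$ has the homotopy type of a finite $C_p$--complex. By the localization theorem, inverting the generator $z\in H^2(C_p;\Z_{(p)})$ turns this map into the one induced by $\Phi^{C_p}(j_pc)$ on $\widetilde H^*(-;\Z/p)[z^{\pm1}]$. This is nonzero by Lemma~\ref{l:hopf}.
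\end{proof}

\section{An obstruction in rank three}\label{s:three}

\subsection{A loop of tori}

Let $T^3$ act coordinatewise on $P=S^1\times S^3\subset\C\times\C^2$. Let $K_2$ and $K_3$ be the second and third coordinate circles. The subgroups
\[
T_0=\{t_3=t_2\},\qquad T_1=\{t_3=t_1t_2\}
\]
act freely on $P$. Each orbit space $B_i=P/T_i$ is a two-sphere, which we regard as a family of tori in $P$. Both $K_2$ and $K_3$ act on $B_i$ by the standard rotation. The two families meet in their poles, the tori $\{z_3=0\}$ and $\{z_2=0\}$. Put $B=B_0\cup B_1$, and write $N_b$ for the torus corresponding to $b\in B$.

The invariant vector fields on the tori $N_b$ form a plane bundle over $B$. Over $B_i$ it is the Lie algebra of $T_i$. The monodromy around the loop in $B$ is $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. This preserves orientation, so the bundle is trivial as an equivariant vector bundle.

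Now let $G$ have rank at least three, with maximal torus $T$. Choose a surjection $T\to T^3$ whose kernel $J$ has no nonzero fixed vectors in $\mathfrak g/\mathfrak t$. Any surjection composed with a high power map will do. We use the same name for a subgroup of $T^3$ and its preimage in $T$. Let
\[
X=(G\times_TP)_+\sma S^1,
\]
and let $V$ be any finite-dimensional $G$--representation in which $P$ embeds $T$--equivariantly. Write $Z=\Omega^V\Sigma^VX\simeq F(V)$ and $\alpha=\omega^2$.

Put $A=B_+\sma S^2\sma S^1$. An invariant field $\xi$ on $N_b$ and a point $t\in S^1$ determine the section $m\mapsto\xi(m)\sma m\sma t$ in $\Gamma(N_b)$. Using the stable splitting $\Gamma\to\Gamma_+$, we obtain a stable $T$--map $f_0\colon A\to F_\alpha(V)$. Let $g\colon A\to D_\alpha$ be its projection. For $k\in\Z$, consider the circles
\[
S_k=\{(t,t^k,t^k)\}\subset T_0,\qquad S'_k=\{(t,t^k,t^{k+1})\}\subset T_1 .
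\]

\begin{prop}\label{p:lift}
No stable $T$--map $f\colon A\to F_\alpha(V)$ lifting $g$ is null after restriction to $S_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
The map $g$ factors through the pushforward of $L$ from $B$. This is $S_0$--contractible, since no subgroup of $S_0$ is transitive on any $N_b$. So $g$ extends over the finite $T$--spectrum $A'$, the cofiber of $(T/S_0)_+\sma A\to A$. If the attaching map of $D_\alpha$ were phantom, the extension would lift to $F_\alpha(V)$. The restriction of this lift to $A$ would be $S_0$--null, because $A\to A'$ is. This contradicts Proposition~\ref{p:lift}. For a universe, such a lift would already exist at a finite stage.
\end{proof}

\subsection{Degrees along circle subgroups}

By the choice of $J$, the manifold $P$ is open and closed in $(G\times_TP)^J$. Taking $J$--fixed points, projecting and evaluating gives a stable $T^3$--map
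\[
\varepsilon\colon Z^J\to\Omega^{V^J}\Sigma^{V^J}(P_+\sma S^1)\to P_+\sma S^1 .
\]
Fix a lift $f$ of $g$. For a subgroup $S\subset T_i$, let $d_i(S)$ be the absolute value of the degree on $H_5$ of the stable map
\begin{equation}\label{e:degree}
(B_i)_+\sma S^3\subset A^S\xrightarrow{\ \Phi^Sf\ }Z^S\subset Z^J\xrightarrow{\ \varepsilon\ }P_+\sma S^1 .
\end{equation}
The next two lemmas show that $d_0(S_0)=1$, which proves Proposition~\ref{p:lift}.

\begin{lem}
$d_0(S_k)=1$ for all but finitely many $k$.
\end{lem}

\begin{proof}
The map $f$ is represented by a map $S^U\sma A\to S^U\sma Y$, where $Y$ is a finite $T$--complex mapping to $F_\alpha(V)$. Only finitely many isotropy groups occur in $U$, $A$ and $Y$, and any two of the $S_k$ generate $T_0$. So for almost all $k$, the groups $S_k$ and $T_0$ have the same fixed points in these spaces, and $d_0(S_k)=d_0(T_0)$.

We claim that $\varepsilon$ is null on $F_{<\alpha}(V)^{T_0}$. A section coming from this space has its zeros on an invariant submanifold of dimension at most one. No such zero can have its label in $P$, since the $T_0$--orbits in $P$ have dimension two. So the induced map $S^{V^J}\to S^{V^J}\sma P_+\sma S^1$ has no zeros, and scaling to infinity is a null-homotopy.

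Since $f-f_0$ factors through $F_{<\alpha}(V)$, we may compute $d_0(T_0)$ using $f_0$. On $T_0$--fixed points, $f_0$ is the scanning map on configurations of a single orbit. So \eqref{e:degree} is represented by a map
\[
(B_0)_+\sma S^2\sma S^1\sma S^{V^J}\to S^{V^J}\sma P_+\sma S^1
\]
under which $(0,m,t)$ has the single preimage $(T_0m,0,t,m)$. Near this point the map is a diffeomorphism, so its degree is $\pm1$.
\end{proof}

\begin{lem}
$d_0(S_k)=d_1(S'_k)=d_0(S_{k+1})$ for all $k$.
\end{lem}

\begin{proof}
Observe that $S_kK_3=S'_kK_3$, and call this group $H$. Let $(i,S)$ be $(0,S_k)$ or $(1,S'_k)$. Then $K_3\cong H/S$, and \eqref{e:degree} is a stable $K_3$--map. Compose it with the collapse of $P$ onto a disk about a point of $P^{K_3}$. After desuspending three times, we obtain a stable $K_3$--map
\[
\theta_i\colon(S^{\C})_+\cong(B_i)_+\to S^{\C}
\]
of underlying degree $\pm d_i(S)$.

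The projection $(S^{\C})_+\to S^{\C}$ has a stable section, whose geometric fixed points give the difference of the two poles. The Burnside ring of the circle is $\Z$, so a stable equivariant self-map of $S^{\C}$ has the same degree as its geometric fixed points. Hence $d_i(S)$ is the absolute value of the difference between the degrees of $\Phi^{K_3}\theta_i$ at the two poles.

Now $\Phi^{K_3}\theta_i$ is the restriction of $\Phi^Hf$ to the poles, followed by $Z^H\subset Z^{K_3}$, by $\Phi^{K_3}\varepsilon$, and by the collapse. This does not depend on $i$, which proves the first equality. The second follows in the same way from $S'_kK_2=S_{k+1}K_2$.
\end{proof}

\begin{rem}
The homology theory which detects the attaching map is represented by the dual of the finite $G$--spectrum $G_+\sma_TA'$. We have not determined whether particular theories, such as equivariant complex $K$--theory or bordism, satisfy the conclusion of Corollary~\ref{c:homology} in higher rank.
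\end{rem}

\appendix

\section{Properties of the filtration}

\subsection{Restriction of adapted sections}

\begin{proof}[Proof of Lemma~\ref{l:adapted}]
Choose an $H$--invariant metric for which all $N_i$ are totally geodesic. It identifies a neighborhood of $N_0$ with a disk bundle in the normal bundle $\nu$, in which each $N_i$ is a subbundle. Choose an invariant metric connection on $\nu$ preserving these subbundles. Write $\widetilde\eta$ for the horizontal lift of $\eta\in TN_0$, write $e$ for the fiberwise Euler field, and write $\delta_i$ for the fiberwise distance to $N_i$. We measure tangent vectors so that horizontal and vertical vectors are orthogonal and $|e(v)|=|v|$.

Since $\varphi_i$ vanishes to second order along $N_i$ with positive normal Hessian, there is a $k$ such that on the disk bundle $|v|\leq1/k$
\[
d\varphi_i(e)\geq\delta_i^2/k,\qquad|d\varphi_i(\widetilde\eta)|\leq k|\eta|\delta_i^2,\qquad|d\varphi_0|\leq k|v| .
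\]
One $k$ suffices for any compact family of functions. It is therefore enough to prove the lemma with $(\varphi_0,\dots,\varphi_l)$ confined to the invariant convex set $\Lambda$ defined by these inequalities, for each large $k$.

Let $\Gamma'$ be the space of sections $\eta\sma\tau\sma x$ over the disk bundle, with values in $S^{TN_0}\sma[0,\infty]\sma X$, which are trivial on the boundary and have $\tau=0$ along $N_0$. Here $[0,\infty]$ is based at $\infty$. Restriction $\Gamma'\to\Gamma(N_0)$ is an $H$--equivalence, being a pullback of a fibration between contractible spaces of sections. The formula
\[
\eta\sma\tau\sma x\longmapsto\bigl(\widetilde\eta+k^2(1+|\eta|)e+\tau e/|v|\bigr)\sma x
\]
produces sections adapted to every member of $\Lambda$. We deform an arbitrary adapted section to one of this form, equivariantly and without changing it on $N_0$.

First, $\xi$ has no zeros off $N_0$, so we may scale it to infinity outside a small disk bundle. Write $\xi=\widetilde\eta+\zeta$ with $\zeta$ vertical; recall that $\zeta=0$ along $N_0$. Second, add to $\xi$, linearly in time, the vector
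\[
k^2(1+|\eta|)e+2|\zeta|e/|v| .
\]
Third, keep the added vector and shrink $\zeta$ linearly to zero. The second step preserves adaptedness because $d\varphi_i(e)\geq0$, and the third by convexity.

For continuity at the basepoint, we need large vectors to remain large. In the third step the length is at least $\max(|\eta|,|\zeta|)$. In the second, for $a\geq0$,
\[
k|v|\,|\xi+ae|\geq d\varphi_0(\xi+ae)\geq a|v|^2/k,
\]
so $|\xi|\leq(1+k^2)|\xi+ae|$. The deformation exhibits the map of the lemma as a homotopy retract of the equivalence $\Lambda\times\Gamma'\to\Gamma(N_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pushout}]
Let $F(N;M)$ be the realization of the semisimplicial space of chains $N_0\subsetneq\dots\subsetneq N_l\subseteq N$ together with a point of $\Gamma(N_0,\dots,N_l,N;M)$. Let $\partial F(N;M)$ be given by the chains with $N_l\neq N$. Forgetting the last defining function maps $F(N;M)$ to $F(M)$. Restriction to $N$ maps it to $F(N)$, and this is an equivalence in each simplicial degree by Lemma~\ref{l:adapted}.

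A chain in $F_\alpha(M)$ has at most one member of size $\alpha$, which is then its last. So $F_\alpha(M)$ is the double mapping cylinder of
\[
F_{<\alpha}(M)\longleftarrow\sM_\alpha\tx\partial F(-;M)\longrightarrow\sM_\alpha\tx\Gamma(-;M).
\]
Restriction identifies the right-hand map with $\sM_\alpha\tx\partial F\to\sM_\alpha\tx\Gamma$.
\end{proof}

\subsection{Fixed points}

We use McDuff's theorem \cite{mcduff} with labels in a bundle \cite{hesselholt}, \cite[Section 3]{mt}. It states that for a manifold $R$ and a bundle $Y$ over $R$ of connected well-based spaces of CW type, scanning is a weak equivalence from the space of finite configurations in $R$ labelled in $Y$ to the space of compactly supported sections of $S^{TR}\sma Y$. The reduction to this theorem by induction on orbit types is standard; compare \cite{hauschild,cw}.

\begin{proof}[Proof of Proposition~\ref{p:fixed}]
\emph{Step 1: scanning for orbits.} Fix invariant metrics on $M$ and $\mathfrak h$. An invariant field $\xi$ on an orbit $O$ then has an invariant lift $\widetilde\xi$ to the $\epsilon$--tube about $O$ which is tangent to the $H$--orbits. We extend a label $\xi\sma x$ over the tube as $(\widetilde\xi+e/(\epsilon-|e|))\sma x$. This defines $\sigma$, after the usual replacement of $C_H(M)$ by the equivalent space of configurations with a sufficiently small radius $\epsilon$.

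If $M$ has one orbit type, $\sigma$ is a weak equivalence by McDuff's theorem for $M/H$. In general let $M'$ be a stratum of maximal isotropy, which is closed as a subset of $M$. Then $C_H(M)=C_H(M-M')\times C_H(M')$. An invariant section is tangent to $M'$, and restriction gives a fiber sequence
\[
\Gamma(M-M')^H\to\Gamma(M)^H\to\Gamma(M')^H
\]
with connected base. Scanning is compatible with these sequences. By induction on the number of orbit types, $\sigma$ is a weak equivalence.

\emph{Step 2: chains of $H$--finite submanifolds.} Let $O(M)\subset F(M)^H$ be given by the chains of $H$--finite submanifolds. In such a chain $s$ is trivial on $N_l-N_0$: there $\xi$ would be tangent to the orbits, on which $\varphi_0$ is constant. Let $C_\bullet$ be the semisimplicial space of such chains with a point of $\Gamma(N_0)^H$, where the zeroth face extends by the basepoint. Restriction maps $O(M)$ to $|C_\bullet|$, by a levelwise equivalence.

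The map $|C_\bullet|\to C_H(M)$ is also a weak equivalence. Indeed, filter both sides by the number of orbits. At each stage a product of label spaces is attached, along the homotopy colimit of the punctured cube of subproducts on one side and along the fat wedge on the other.

Now enlarge $C_\bullet$ by adding invariant defining functions $\varphi_i$ and a radius $\epsilon$. We require $\epsilon$ to be so small that the tubes about the orbits in $N_l$ are embedded and disjoint, and that $d\varphi_i(e)>0$ on the punctured tubes about $N_i$. These are contractible choices. Scanning then produces an adapted section, since $d\varphi_i(\widetilde\xi)=0$. This gives a levelwise equivalence from the enlarged space to $O(M)$, which identifies $O(M)\to\Gamma(M)^H$ with $\sigma$. All of these equivalences respect size. For finite subsets of $M$ the enlarged space can be formed $G$--equivariantly, with arbitrary defining functions. This identifies $F_{<\omega}(M)\to\Gamma(M)$ with $C(M;X)\to\Gamma(M)$.

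\emph{Step 3: the remaining chains.} We prove (3) by induction on the size of $N$. An invariant submanifold of an $H$--finite manifold is $H$--finite. So $\partial F(N)^H$ is obtained from $O(N)$ by attaching, in order of size, the chains which end in a proper submanifold $N'$ that is not $H$--finite. By the proof of Proposition~\ref{p:pushout}, each step is a pushout along a bundle of maps $\partial F(N')^H\to\Gamma(N')^H$. These are weak equivalences by induction. Thus $O(N)\simeq\partial F(N)^H$, and (3) follows from Steps 1 and 2.

The same argument now shows that $O(M)\to F(M)^H$ is a weak equivalence at every stage of the filtration. This gives (1) and (2).
\end{proof}

\section{Limits of subgroups}

We include a proof of the following known fact, which was used in Proposition~\ref{p:euler}.

\begin{lem}\label{l:limit}
Let $K_j$ be subgroups of a compact Lie group $K$ which converge to $K$ in the Hausdorff metric. Then $K_j$ contains $[K^0,K^0]$ for large $j$.
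\end{lem}

\begin{proof}
We may assume that $K$ is connected. It suffices to show that $K_j$ maps onto the quotient of $K$ by its center, since then $[K_j,K_j]=[K,K]$. So we may assume that $K$ is semisimple.

The normalized Haar measures of the $K_j$ converge to that of $K$. Integrating characters shows that, for large $j$, the groups $K_j$ and $K$ have the same invariants in $\operatorname{End}(\mathfrak k)$. The Lie algebra of $K_j$ is then an ideal. There are finitely many ideals. If a proper one occurred infinitely often, the finite groups $K_j/K_j^0$ would converge to a nontrivial connected semisimple group. By Jordan's theorem they have abelian subgroups of bounded index, so the limit would be abelian. Hence $K_j=K$ for large $j$.
\end{proof}

\end{document}
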